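# Sorted Concave Thresholding at the Cost of Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorted concave thresholding is not a convex problem. For the sorted $\ell_1$ norm and for weakly convex sorted penalties, the proximal mapping is computed by sorting the input and pooling adjacent violators. For the sorted $\ell_q$ penalty with $0<q<1$, pooling has been used without a guarantee of global optimality. The same nonconvex problem arises in weighted Schatten-$q$ minimization with general weights. We show that pooling can miss the global minimum, and we give an algorithm that always finds it with $O(p\log p)$ arithmetic and one-dimensional operations in dimension $p$. The weights may be in any order, and the result covers the $\ell_q$, logarithmic, exponential and fractional penalties. It follows from a general theorem on isotonic minimization of concave–convex functions with ordered inflection points. Without exact one-dimensional operations, accuracy $\epsilon$ is reached in $O(p\log p\log(p/\epsilon))$ steps. For the sorted $\ell_q$ penalty, we also find the exact condition on the weights under which a single convex pooling pass suffices for every input.

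## 1 Introduction

This paper has two aims. The first is to compute the proximal mapping of a sorted concave penalty globally, at the order of cost of sorting its input. The second is to determine when a simple convex method already gives the global solution.

Given $x\in\mathbb R^p$, consider the problem

$$
\min_{b\in\mathbb R^p}\Big\{\|b-x\|_2^2/2+\sum_{j=1}^p\lambda_j\psi(b_j^\#)\Big\},\tag{1.1}
$$

where $b_1^\#\ge\dots\ge b_p^\#$ are the ordered absolute values of the entries of $b$, the weights $\lambda_j$ are nonnegative, and $\psi$ is increasing and concave. Its solution is the penalized least squares estimator for an orthonormal design. For a general design, (1.1) is the problem posed at each step of the proximal gradient method.

For $\psi(t)=t$ and decreasing weights, the penalty is the sorted $\ell_1$ norm of Slope [4], which adapts to unknown sparsity [12]. In this case (1.1) is solved by one sort and one pass of the pool adjacent violators (PAV) algorithm [4]. Feng and Zhang [7] proposed sorted concave penalties to reduce the bias of Slope. They reduced the proximal mapping to an isotonic problem and solved that problem by pooling when its terms are convex.

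The terms are not convex for $\psi(t)=t^q$ with $0<q<1$, however small the positive weights are. Gagneux, Massias and Soubies [8] studied the minimizers in this case and proposed a modified PAV algorithm. It performs well numerically, but it is not guaranteed to return a global minimizer.

A parallel difficulty occurs in low-rank estimation, where $b_j^\#$ is replaced by the $j$-th singular value of a matrix. For $\psi(t)=t$, the problem reduces to a convex one for weights in any order [10]. For the weighted Schatten-$q$ penalty, Xie et al. [13] obtained the global solution for nondecreasing weights, in which case the singular values can be treated separately. For other weights they are coupled by order constraints.

General methods for nonconvex isotonic problems are much slower than sorting. Discretization [1] has a cost that is polynomial in the inverse of the accuracy. Dynamic programming has been used for a related nonconvex chain problem by Cui et al. [6]. For (1.1), a direct dynamic program over all blocks of consecutive indices is exact, but it solves of the order of $p^2$ scalar problems.

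It is natural to ask whether (1.1) can be solved globally as fast as the proximal mapping of Slope, up to a constant factor. We prove that it can, for arbitrary nonnegative weights, provided that $\psi'$ is convex. As in the convex theory [3], a one-dimensional minimization or root-finding problem is counted as one operation. We also give a version that uses only arithmetic and function evaluations. The results concern the proximal mapping. They do not give the global minimizer of a penalized regression problem with a general design.

The proof has three steps. After a change of variable, each term of the objective is first concave and then convex, and its inflection point decreases with the index. Next, some global solution is constant on each run of coordinates lying below their inflection points, while on the runs in between it is a truncated solution of a convex problem. Finally, the search for the ends of the runs has a monotone structure, so that it can be carried out with stacks.

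Three standard tools enter the algorithm. They are the dynamic programming form of convex isotonic regression [2, 11], the stack method of Galil and Giancarlo [9] for monotone recurrences, and fractional cascading [5]. We prove the forms that we need.

Section 2 reduces (1.1) to a chain problem and shows that pooling can fail. Section 3 describes the global solution and gives the exact condition for a convex pass to suffice. Section 4 presents the algorithm and its complexity. Proofs are in the Appendix.

**Notation.** We write $a\wedge a'=\min(a,a')$, $a\vee a'=\max(a,a')$ and $a_+=a\vee0$. A *chain* is a vector with nonincreasing entries. For functions $f_1,\dots,f_p$, we set $F_{k,h}=\sum_{k<j\le h}f_j$ and $F_h=F_{0,h}$. Empty sums are zero. The *cost* of $(u_1,\dots,u_i)$ is $\sum_{j\le i}f_j(u_j)$.

## 2 Sorted penalties and the chain problem

### 2.1 Concave–convex chains

Let $f_1,\dots,f_p$ be continuous functions on $[0,\bar u]$ with $f_j(0)=0$. We assume that there are points $\bar u=m_0\ge m_1\ge\dots\ge m_p\ge0$ such that

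$$
f_j\text{ is concave on }[0,m_j]\text{ and convex on }[m_j,\bar u].\tag{2.1}
$$

The chain problem is

$$
\mathrm{OPT}=\min\Big\{\sum_{j=1}^pf_j(u_j):\ \bar u\ge u_1\ge\dots\ge u_p\ge0\Big\}.\tag{2.2}
$$

We access the functions through the following *scalar operations*:

1. Return $m_j$, or evaluate $F_{k,h}$ at a point.
2. Return the largest minimizer of $F_{k,h}$ on a given closed interval.
3. Given an interval $[a,a']$ on which $F_{k,h}$ is concave, and a number $c$ with $F_{k,h}(a)<c\le F_{k,h}(a')$, return the smallest solution of $F_{k,h}(u)=c$ in $[a,a']$.

### 2.2 Reduction of the proximal mapping

We assume that $\psi$ is continuous on $[0,\infty)$ with $\psi(0)=0$, and that on $(0,\infty)$

$$
\psi'>0,\qquad\psi''\le0,\qquad\psi'''\ge0.\tag{2.3}
$$

Examples are $t^q$ with $0<q<1$, and $\log(1+t/\gamma)$, $1-e^{-t/\gamma}$ and $t/(t+\gamma)$ with $\gamma>0$. Let $\chi$ be the inverse of $\psi$, and define

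$$
t(y)=\inf\{t>0:\ \psi'(t)+(y-t)\psi''(t)\ge0\},\qquad y\ge0.
$$

**Proposition 1.** *Suppose (2.3) holds, and let $\lambda_1,\dots,\lambda_p\ge0$ be in any order. Set $\bar u=\psi(x_1^\#)$ and*

$$
f_j(u)=\chi(u)^2/2-x_j^\#\chi(u)+\lambda_ju,\qquad m_j=\psi\big(t(x_j^\#)\big).\tag{2.4}
$$

*Then the $m_j$ are nonincreasing and (2.1) holds. If $u$ solves (2.2), a global minimizer of (1.1) is obtained by placing $\chi(u_j)$ at the position of the $j$-th largest absolute entry of $x$, with the sign of that entry.*

The reduction to a chain is the one in [7]. The purpose of the substitution $u=\psi(b)$ is to make the weights enter linearly. The inflection points then depend only on the sorted input, so they are ordered for all weights. For $\psi(t)=t^q$, we have $t(y)=y(1-q)/(2-q)$.

The function $F_{k,h}/(h-k)$ again has the form (2.4), with $x_j^\#$ and $\lambda_j$ replaced by their averages over the block. These averages are available from prefix sums. Thus each scalar operation is a problem about a single concave–convex function with two parameters. For $q=1/2$, it amounts to an equation of degree at most four in $u$.

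### 2.3 Failure of pooling

A natural extension of PAV assigns to each block its largest local minimizer and merges neighboring blocks when these values are out of order. The procedure is applied to each initial segment of the coordinates, the remaining coordinates are set to zero, and the best candidate is kept. This is the type of method considered in [8].

Take $p=8$, $\psi(t)=\sqrt t$ and

$$
x=(2.9,\,0.64,\dots,0.64),\qquad\lambda=(3.8,\,0,\dots,0),
$$

and drop the constant $\|x\|_2^2/2$ from (1.1). The first term, $b^2/2-2.9b+3.8\sqrt b$, has its largest local minimizer at $b=1$, with value $1.4$. Each other term has its minimizer at $0.64$, with value $-0.2048$. The order is not violated, so the first coordinate is never pooled with the others. The best candidate has value $1.4-7\times0.2048=-0.0336$.

The constant vector with entries $0.64$ has the smaller value $1.3888-7\times0.2048=-0.0448$. Hence a global method must sometimes pool blocks that are already in the correct order.

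## 3 Properties of the global solution

### 3.1 The convex subproblem

For $1\le i\le p$, let $P_i$ be the minimum cost of a chain $(u_1,\dots,u_i)$ with $m_j\le u_j\le\bar u$ for all $j\le i$. This is a convex problem. For $u\in[m_i,\bar u]$, let $Q_i(u)$ be the same minimum under the additional constraint $u_i=u$. Let $v_i$ be the largest minimizer of $Q_i$, and set $v_0=\bar u$ and $P_0=0$. Define

$$
\beta_j^{(i)}=\max_{j\le l\le i}v_l,\qquad C_i(a)=\sum_{j=1}^if_j\big(\beta_j^{(i)}\wedge a\big).\tag{3.1}
$$

> **Algorithm 1: the convex pass**
>
> Start with a stack containing the index $0$. For $i=1,\dots,p$:
>
> 1. Set $a=m_i$.
> 2. Let $h$ be the top index, and let $w$ be the largest minimizer of $F_{h,i}$ on $[a,v_h]$.
> 3. If $w=v_h$ and $h>0$, pop $h$, set $a=v_h$ and return to Step 2.
> 4. Otherwise set $v_i=w$ and $P_i=P_h+F_{h,i}(w)$, and push $i$.

**Lemma 1.** *Suppose (2.1) holds.*

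*(i) The chain $\beta^{(i)}$ attains $P_i$. Algorithm 1 computes all $v_i$ and $P_i$ with $O(p)$ operations.*

*(ii) Let $0\le j<i$ and $m_{j+1}\le a\le m_j$. Every chain $(u_{j+1},\dots,u_i)$ with $m_l\le u_l\le a$ for all $l$ satisfies*

$$
\sum_{j<l\le i}f_l(u_l)\ge C_i(a)-F_j(a).
$$

*(iii) For $1\le i<p$, the function $C_{i+1}-C_i$ is nonincreasing on $[m_{i+1},\bar u]$.*

Part (ii) says that imposing an upper bound on the convex problem only truncates its solution. Part (iii) says that each new coordinate makes a high bound more attractive relative to a low one.

### 3.2 A recursion for the global minimum

Let $A_i$ be the minimum cost of a chain $(u_1,\dots,u_i)$ in $[0,\bar u]$ with $u_i\ge m_i$, and let $A_0=0$. Only the last coordinate is required to lie in its convex range, so this problem is not convex.

**Theorem 1.** *Suppose (2.1) holds. Then $\mathrm{OPT}=\min_{0\le i\le p}A_i$, and for $1\le i\le p$,*

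$$
A_i=\min_{0\le k<i}\ \min_{m_i\le a\le m_k}\big\{A_k-F_k(a)+C_i(a)\big\}.\tag{3.2}
$$

*If $(k,a)$ attains (3.2), a minimizer for $A_k$ followed by $(\beta_j^{(i)}\wedge a)_{k<j\le i}$ is a minimizer for $A_i$. If $A_i=\mathrm{OPT}$, a minimizer for $A_i$ followed by zeros solves (2.2).*

Theorem 1 builds a global solution from truncated pieces of the convex solutions. All these solutions are encoded in the single sequence $v_1,\dots,v_p$.

### 3.3 When the convex pass suffices

Consider $\psi(t)=t^q$ with $0<q<1$ and $\lambda_1\ge\dots\ge\lambda_p\ge0$. In this case (2.1) also holds in the original variable, with

$$
f_j(b)=b^2/2-x_j^\#b+\lambda_jb^q,\qquad m_j=\{q(1-q)\lambda_j\}^{1/(2-q)},\qquad\bar u=x_1^\#\vee m_1.
$$

The *convex rule* runs Algorithm 1 for these functions, selects $i\in\{0,\dots,p\}$ minimizing $P_i$, and returns $\beta^{(i)}$ followed by zeros. It takes $O(p)$ operations after the input is sorted.

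**Theorem 2.** *The convex rule yields a global minimizer of (1.1) for every $x\in\mathbb R^p$ if and only if*

$$
\lambda_i\le(2/q)\,\bar\lambda_i\ \text{ for all }i,\qquad\text{where }\bar\lambda_i=\frac1{p-i+1}\sum_{j=i}^p\lambda_j.\tag{3.3}
$$

Condition (3.3) holds for every $q$ when the weights decrease linearly, since then $\lambda_i\le2\bar\lambda_i$. It also holds for all decreasing weights when $p\le2/q$. It fails for the example in Subsection 2.3.

## 4 Computation of the global solution

### 4.1 The concave envelope

Define

$$
L_i(a)=\min_{0\le k\le i}\{A_k-F_k(a)\},\qquad0\le a\le m_i.
$$

A pair $(k,a)$ is admissible in (3.2) exactly when $a\in[m_l,m_{l-1}]$ for some $l$ with $k<l\le i$. Therefore

$$
A_i=\min_{1\le l\le i}\ \min_{m_l\le a\le m_{l-1}}\{L_{l-1}(a)+C_i(a)\}.\tag{4.1}
$$

**Lemma 2.** *For $1\le i\le p$, the set $\{a\in[0,m_i]:L_{i-1}(a)+F_i(a)\ge A_i\}$ is a nonempty interval $[c_i,m_i]$. Consequently, $L_i=L_{i-1}$ on $[0,c_i)$ and $L_i=A_i-F_i$ on $[c_i,m_i]$.*

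The envelope therefore changes only at its right end. We store it as a stack of closed intervals, called *pieces*, with the rightmost piece on top. Each piece has a label $k$ such that the envelope equals $A_k-F_k$ on it.

### 4.2 Cells

At time $l$, the part of $L_{l-1}$ over $[m_l,m_{l-1}]$ is removed from the stack. Its pieces are cut at the points $v_1,\dots,v_p$, and we call the resulting closed intervals *cells*. A cell may be a single point. Cells are created from right to left.

A cell $s$ has an interval $I_s=[a_s,a_s']$, a label $k_s$ and a creation time $l_s>k_s$. For $i\ge l_s$, define

$$
M(i,s)=\min_{a\in I_s}\{A_{k_s}-F_{k_s}(a)+C_i(a)\}.
$$

By (4.1), $A_i$ is the minimum of $M(i,s)$ over the cells with $l_s\le i$. Let

$$
h(i,a)=\max\{l:\ 0\le l\le i,\ v_l\ge a\}.
$$

**Lemma 3.** *(i) For $i\ge l_s$ and $h=h(i,a_s')$, we have $h\ge k_s$ and*

$$
M(i,s)=A_{k_s}+P_i-P_h+\min_{a\in I_s}F_{k_s,h}(a).\tag{4.2}
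$$

*(ii) If $s$ is created before $s'$, then $M(i,s)-M(i,s')$ is nonincreasing in $i\ge l_{s'}$.*

By (4.2), the value of a cell at any future time can be computed as soon as the cell is created. By part (ii), a new cell is strictly better than all older cells on an initial segment of the remaining times, and at no other time.

### 4.3 The algorithm and its complexity

We keep a second stack, the *schedule*. It partitions the remaining times into intervals, with the earliest interval on top. Each interval has an *owner*, which minimizes $M(i,\cdot)$ among the existing cells at all times $i$ in the interval.

> **Algorithm 2: global solution of the chain problem**
>
> Run Algorithm 1 and sort $v_1,\dots,v_p$. Start with an empty schedule and the single piece $[0,\bar u]$ with label $0$. For $i=1,\dots,p$:
>
> 1. Pop all pieces whose left endpoint exceeds $m_i$. Split the next piece at $m_i$ and remove its right part. Cut the removed pieces into cells.
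> 2. Insert these cells into the schedule, from right to left. To insert $s'$, pop the top interval as long as $s'$ is strictly better than its owner at its last time. In the next interval, if there is one, find by bisection the first time at which $s'$ is not strictly better. Assign all remaining times before that time to $s'$, or all remaining times if the schedule has been emptied.
> 3. Let $s$ be the owner of time $i$. Set $A_i=M(i,s)$, record $k_s$ and a minimizing point $a$, and delete time $i$ from the schedule.
> 4. Pop pieces as long as $L_{i-1}+F_i\ge A_i$ at their left endpoint. If a piece remains, find $c_i$ in it by scalar operation 3 and shorten the piece to end at $c_i$. Otherwise set $c_i=0$. Push $[c_i,m_i]$ with label $i$.
>
> Select $i$ minimizing $A_i$ and recover a solution as in Theorem 1.

**Theorem 3.** *Under (2.1), Algorithm 2 returns a global solution of (2.2). It can be implemented with $O(p\log p)$ arithmetic operations, comparisons and scalar operations.*

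Combining this with Proposition 1 gives our main result.

**Corollary 1.** *Suppose (2.3) holds and $\lambda_1,\dots,\lambda_p\ge0$ are in any order.*

*(i) A global minimizer of (1.1) can be computed with $O(p\log p)$ operations.*

*(ii) Let $Y$ be a real matrix with smaller dimension $p$, and let $\sigma_1\ge\dots\ge\sigma_p$ denote singular values. A global minimizer of*

$$
\|B-Y\|_F^2/2+\sum_{j=1}^p\lambda_j\psi(\sigma_j(B))
$$

*has the singular vectors of $Y$, and its singular values can be computed from those of $Y$ with $O(p\log p)$ operations.*

The next result does not require exact scalar operations.

**Corollary 2.** *Under the conditions of Corollary 1, let $0<\epsilon<1$ and $p\ge2$. A vector whose objective in (1.1) exceeds the global minimum by at most $\epsilon\|x\|_\infty^2$ can be computed with $O(p\log p\log(p/\epsilon))$ arithmetic operations, comparisons and evaluations of $\psi$, $\psi'$ and $\psi''$.*

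Theorem 3 also applies to the sorted version [7] of the minimax concave penalty [14], $\rho(t;\lambda)=\int_0^t(\lambda-\kappa z)_+\,dz$. Its proximal problem is convex for $\kappa\le1$. The remaining case is covered below.

**Corollary 3.** *Let $\kappa>1$ and $\lambda_1\ge\dots\ge\lambda_p\ge0$. A global minimizer of $\|b-x\|_2^2/2+\sum_j\rho(b_j^\#;\lambda_j)$ can be computed with $O(p\log^2p)$ arithmetic operations, comparisons and square roots.*

## Appendix

We prove Proposition 1, Lemma 1, Theorems 1 and 2, Lemmas 2 and 3, Theorem 3 and the three corollaries, in this order.

**Proof of Proposition 1.** The penalty and $\|b\|_2$ depend only on $b^\#$. Moreover, $b^Tx\le\sum_jb_j^\#x_j^\#$, with equality when $b$ has the signs and the ordering of $x$. Hence (1.1) is equivalent to minimizing

$$
\sum_j\{b_j^2/2-x_j^\#b_j+\lambda_j\psi(b_j)\}
$$

over nonnegative chains. Replacing each $b_j$ by $b_j\wedge x_1^\#$ preserves the order and does not increase any term. The increasing substitution $u_j=\psi(b_j)$ then gives (2.2) and (2.4).

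Let $N(t,y)=\psi'(t)+(y-t)\psi''(t)$. For $t>0$,

$$
f_j'(\psi(t))=\frac{t-x_j^\#}{\psi'(t)}+\lambda_j,\qquad\frac d{dt}f_j'(\psi(t))=\frac{N(t,x_j^\#)}{\psi'(t)^2}.
$$

We have $\partial_tN=(y-t)\psi'''(t)\ge0$ for $t\le y$, and $N>0$ for $t\ge y$. Thus $t(y)\le y$, and $N(\cdot,y)$ is negative before $t(y)$ and nonnegative after it. This gives (2.1). Since $N$ is nonincreasing in $y$, the function $t(y)$ is nondecreasing, and so the $m_j$ are nonincreasing. $\square$

**Proof of Lemma 1.** (i) We have $Q_1=f_1$. Suppose $Q_{i-1}$ is convex. Its minimum over $[u\vee m_{i-1},\bar u]$ is attained at $u\vee v_{i-1}$, so

$$
Q_i(u)=f_i(u)+Q_{i-1}(u\vee v_{i-1}).
$$

The second term is convex in $u$, because $Q_{i-1}$ is convex and nondecreasing on $[v_{i-1},\bar u]$. By induction every $Q_i$ is convex. Unrolling the recursion gives

$$
Q_i(u)=f_i(u)+\sum_{j<i}f_j\big(\beta_j^{(i-1)}\vee u\big).\tag{A.1}
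$$

Taking $u=v_i$ shows that $\beta^{(i)}$ attains $P_i$.

If $h<i$ and $\max_{h<l<i}v_l\le u\le v_h$, then (A.1) becomes

$$
Q_i(u)=P_h+F_{h,i}(u).\tag{A.2}
$$

At the start of iteration $i$, the stack has $i-1$ on top and its values $v_h$ are nondecreasing from top to bottom. Every index $l$ between two consecutive stack entries $h<h'$ satisfies $v_l\le v_{h'}$. Hence (A.2) holds on each interval $[a,v_h]$ examined in Step 2, and these intervals are visited from left to right starting at $m_i$.

If $w=v_h$, convexity shows that $Q_i$ is nonincreasing up to $v_h$. If $w<v_h$, it shows that $Q_i$ is strictly increasing after $w$. The loop therefore ends at the largest minimizer of $Q_i$. Popped indices have values at most $v_i$, so the stated properties of the stack are preserved. Each index is pushed once and popped at most once.

(ii) Write $\beta=\beta^{(i)}$, set $u_l=a$ for $l\le j$, and define $z_l=u_l+(\beta_l-a)_+$. The vector $z$ is a sum of two chains, and $z_l\le\bar u$. For $l\le j$ we have $\beta_l\ge m_l\ge a$, so $z_l=\beta_l$. For $l>j$ we have $z_l\ge u_l\ge m_l$. Thus $z$ is feasible for $P_i$. We claim that

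$$
f_l(z_l)-f_l(\beta_l)\le f_l(u_l)-f_l(\beta_l\wedge a).
$$

This is an equality if $l\le j$ or $\beta_l\le a$. Otherwise, $[z_l,\beta_l]$ is a translate to the right of $[u_l,a]$. Both intervals lie in $[m_l,\bar u]$, so the claim follows from convexity. Summing over $l$ and using the optimality of $\beta$, we obtain

$$
0\le F_j(a)+\sum_{j<l\le i}f_l(u_l)-C_i(a).
$$

(iii) Write $\beta=\beta^{(i)}$ and $v=v_{i+1}$, so that $\beta^{(i+1)}=(\beta\vee v,v)$. For $m_{i+1}\le a\le v$, we have $C_{i+1}(a)=F_{i+1}(a)$. The identity

$$
f_j(a)-f_j(\beta_j\wedge a)=f_j(\beta_j\vee a)-f_j(\beta_j)
$$

and (A.1) then give $C_{i+1}(a)-C_i(a)=Q_{i+1}(a)-P_i$. This is nonincreasing for $a\le v$. For $a\ge v$, the difference is $f_{i+1}(v)+\sum_{j:\beta_j<v}\{f_j(v)-f_j(\beta_j)\}$, which does not depend on $a$. $\square$

**Proof of Theorem 1.** Let $k<i$ and $m_i\le a\le m_k$. Follow a minimizer for $A_k$ by $(\beta_j^{(i)}\wedge a)_{k<j\le i}$. The result is a chain, since the first part has no entry below $m_k\ge a$. Its last entry is $v_i\wedge a\ge m_i$. For $j\le k$ we have $\beta_j^{(i)}\ge m_j\ge a$, so its cost is $A_k+C_i(a)-F_k(a)$. This proves that $A_i$ is at most the right-hand side of (3.2).

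For the converse, call an index $j$ *low* if $u_j<m_j$. Among the minimizers for $A_i$, choose $u$ with the fewest low indices. If there are none, then $A_i\ge P_i=C_i(\bar u)$, which is the term $k=0$, $a=\bar u$ in (3.2).

Otherwise, let $k+1,\dots,j$ be the last maximal run of low indices. Then $j<i$, and $u_k\ge m_k$ with the convention $u_0=\bar u$. We claim that

$$
u_{k+1}=\dots=u_j=u_{j+1}.\tag{A.3}
$$

If not, let $l\in\{k+1,\dots,j\}$ be the first index with $u_l>u_{l+1}$. The entries $u_{k+1},\dots,u_l$ have a common value $w$ with $u_{l+1}<w<m_l$. Since $m_l\le m_k\le u_k$, this value can be moved anywhere in $[u_{l+1},m_l]$ without breaking the chain. On that interval $F_{k,l}$ is concave and has the interior minimizer $w$, so it is constant. Moving $w$ to $m_l$ gives a minimizer with fewer low indices, a contradiction. This proves (A.3).

Put $a=u_{j+1}$. Then $m_i\le m_{j+1}\le a<m_j\le m_k$, and $m_l\le u_l\le a$ for $j<l\le i$. By Lemma 1(ii),

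$$
A_i\ge A_k+F_{k,j}(a)+C_i(a)-F_j(a)=A_k-F_k(a)+C_i(a).
$$

This proves (3.2).

Appending zeros shows that $\mathrm{OPT}\le A_i$ for every $i$. Now take a solution of (2.2) with the fewest low indices. If $p$ is not low, then $\mathrm{OPT}\ge A_p$. If $p$ is low, let $k+1,\dots,p$ be the last maximal run of low indices. The argument for (A.3), with $u_{p+1}=0$, shows that $u$ vanishes on this run. Hence $\mathrm{OPT}\ge A_k$. $\square$

**Proof of Theorem 2.** We may assume that $x$ is a nonnegative chain. We use Chebyshev's sum inequality: $\sum\lambda_jb_j^q\ge\bar\lambda\sum b_j^q$ for two nonnegative chains on the same indices, where $\bar\lambda$ is the average of the weights involved.

Suppose (3.3) holds. Let $b$ be a minimizer over all nonnegative chains, with $k$ positive entries. Let $i\le k$ be the first index of a maximal constant block of $b$. Multiplying $b_i,\dots,b_k$ by $\theta$ preserves the order for $0\le\theta\le1+\delta$, for some $\delta>0$. The cost of these entries becomes

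$$
\phi(\theta)=\theta^2S/2-\theta X+\theta^qR,
$$

where $S=\sum b_j^2$, $X=\sum x_jb_j$ and $R=\sum\lambda_jb_j^q$, with sums over $i\le j\le k$. Optimality gives $\phi'(1)=0$ and $\phi(1)\le\phi(0)$. Eliminating $X$, we find $S\ge2(1-q)R$.

On the other hand, $S\le b_i^{2-q}\sum b_j^q$. Also $R\ge\bar\lambda_i\sum b_j^q$, because the average of $\lambda_i,\dots,\lambda_k$ is at least $\bar\lambda_i$. Therefore

$$
b_i^{2-q}\ge2(1-q)\bar\lambda_i\ge q(1-q)\lambda_i=m_i^{2-q}.
$$

As the $m_j$ are nonincreasing, $b_j\ge m_j$ throughout the block, and hence for all $j\le k$. Since also $b_1\le x_1\le\bar u$, we get $\mathrm{OPT}\ge P_k$. So the convex rule is exact.

Conversely, suppose $\lambda_i>(2/q)\bar\lambda_i$ for some $i$. Choose $t>0$ with

$$
2(1-q)\bar\lambda_i<t^{2-q}<q(1-q)\lambda_i,
$$

and put $\xi=t+q\bar\lambda_it^{q-1}$. The function $g(b)=b^2/2-\xi b+\bar\lambda_ib^q$ is first concave and then strictly convex. The point $t$ is stationary, lies in the convex range, and satisfies $g(t)=-t^2/2+(1-q)\bar\lambda_it^q<0=g(0)$. Thus $t$ is the unique minimizer of $g$ on $[0,\infty)$.

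Set $x_j=\xi$ for $j\ge i$. By Chebyshev's inequality, the cost of a chain $(b_i,\dots,b_p)$ is at least $\sum_{j\ge i}g(b_j)$, with equality for constant chains. Its unique minimizer is therefore $(t,\dots,t)$.

For $j<i$, let all $x_j$ equal a large number. The same inequality shows that the problem for these coordinates has a constant minimizer, whose value exceeds $t$ when that number is large enough. The two minimizers then form a chain together. Consequently, every global minimizer has $b_i=t\in(0,m_i)$. The convex rule returns $b_i=0$ or $b_i\ge m_i$, so it fails. $\square$

**Proof of Lemma 2.** On $[0,m_i]$, the function

$$
L_{i-1}+F_i=\min_{k<i}\{A_k+F_{k,i}\}
$$

is a minimum of concave functions, so it is concave. For each $k<i$, a minimizer for $A_k$ followed by $i-k$ entries equal to $m_i$ is feasible for $A_i$. Hence the value of this function at $m_i$ is at least $A_i$. The set in question is thus a closed interval containing $m_i$. The last assertion follows from $L_i=\min(L_{i-1},A_i-F_i)$. $\square$

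**Proof of Lemma 3.** (i) We have $v_{k_s}\ge m_{k_s}\ge m_{l_s-1}\ge a_s'$, so $h\ge k_s$. For $j\le h$, the definition of $h$ gives $\beta_j^{(i)}=\beta_j^{(h)}\ge a_s'$. For $j>h$, the entry $\beta_j^{(i)}$ is one of the $v_l$ and is smaller than $a_s'$. No $v_l$ lies in $(a_s,a_s')$, so $\beta_j^{(i)}\le a_s$. It follows that $C_i(a)=F_h(a)+P_i-P_h$ on $I_s$, which gives (4.2).

(ii) Let $l_{s'}\le i<p$ and $\Delta=C_{i+1}-C_i$. Both cells lie in $[m_i,\bar u]$, and $a_s\ge a_{s'}'$. By Lemma 1(iii),

$$
M(i+1,s)-M(i,s)\le\max_{I_s}\Delta\le\min_{I_{s'}}\Delta\le M(i+1,s')-M(i,s').\qquad\square
$$

**Proof of Theorem 3.** We show by induction that at the start of iteration $i$, the values $A_0,\dots,A_{i-1}$ are correct, the pieces represent $L_{i-1}$ on $[0,m_{i-1}]$, and the schedule is correct for the existing cells.

Step 1 creates the cells that cover $[m_i,m_{i-1}]$. Their labels are smaller than $i$, so (4.2) gives their values at all times from $i$ on.

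By Lemma 3(ii), the times at which a new cell is strictly better than a given older cell form an initial segment. The same is true of the times at which it is strictly better than all older cells. If it beats the owner at the last time of an interval, it therefore beats all older cells up to that time. In the first interval where this test fails, the comparison with the owner changes at most once, so bisection finds the end of the segment. Thus Step 2 keeps the schedule correct.

Step 3 gives $A_i$ by (4.1). Step 4 gives $L_i$ by Lemma 2. Here the two formulas for $L_i$ agree at $c_i$ when $c_i>0$, by continuity, so the representation is valid on closed pieces. This completes the induction, and Theorem 1 shows that the output is a global solution. It is recovered in $O(p)$ steps by following the recorded pairs and taking running maxima in (3.1).

It remains to count operations. There is one initial piece, and each iteration makes one split and one push. Steps 1 and 4 therefore handle at most $2p+1$ pieces in total. The removed pieces have disjoint interiors, so each $v_l$ cuts at most one of them. Hence there are at most $3p+1$ cells, and they are found in one sweep through the sorted $v_l$.

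Each insertion adds at most one interval to the schedule. All insertions together therefore need $O(p)$ bisections and $O(p)$ other evaluations of $M$. By (4.2), an evaluation takes $O(1)$ operations once $h(i,a_s')$ is known.

To find these indices, build a balanced binary tree with leaves $1,\dots,p$. At each node, list the leaves below it in order of decreasing $v_l$. For every $r$, store the largest index among the first $r$ entries of the list, and the number of these entries that belong to the left child. Merge sort builds this structure in $O(p\log p)$ time.

Fix a threshold $a$ and descend from the root while maintaining two numbers. The first is the number $r$ of entries at the current node with $v_l\ge a$, found at the root by binary search. The second is $h^*=h(j,a)$, where $j+1$ is the first leaf below the node. Initially $h^*=0$.

Let $i$ be the last leaf of the left child, and let $r_L$ be the stored count for that child. If $r_L=0$, then $h(i,a)=h^*$. Otherwise $h(i,a)$ is the largest index among the first $r_L$ entries of the left child, which is also stored. The pair becomes $(r_L,h^*)$ on moving left and $(r-r_L,h(i,a))$ on moving right. At a leaf $i$, the value $h(i,a)$ is $i$ if $r=1$ and $h^*$ otherwise. Thus one evaluation of $M$ takes $O(\log p)$ steps.

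A whole bisection can be done in a single descent with two thresholds, one for each cell being compared. If the last leaf $i$ of the left child lies before the interval being searched, move right. If it lies after the interval, move left. Otherwise compare the two cells at time $i$, in $O(1)$ operations, and move right exactly when the new cell is strictly better. The descent ends at the required time. Each bisection thus takes $O(\log p)$ steps, and the total is $O(p\log p)$. $\square$

**Proof of Corollary 1.** Part (i) follows from Proposition 1 and Theorem 3, after sorting the input and forming prefix sums. For part (ii), von Neumann's trace inequality gives

$$
\|B-Y\|_F^2\ge\sum_j\{\sigma_j(B)-\sigma_j(Y)\}^2,
$$

with equality when $B$ has the singular vectors of $Y$ in the same order. The problem thus reduces to the chain problem of Proposition 1 with $x_j^\#=\sigma_j(Y)$. $\square$

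**Proof of Corollary 2.** Assume $x\ne0$. Let $K=\lceil2p/\epsilon\rceil$ and $z_r=\psi(rx_1^\#/K)$ for $0\le r\le K$. Replace each $f_j$ in (2.4) by its piecewise linear interpolant $\tilde f_j$ at these nodes. We first check (2.1) for the interpolants.

Let $f$ have the form (2.4), with $y\in[0,x_1^\#]$ in place of $x_j^\#$. Let $d_r$ be the slope of its interpolant on $[z_{r-1},z_r]$, and let $r^*$ be the smallest $r\ge1$ with $z_r\ge\psi(t(y))$. The slopes are nonincreasing for $r<r^*$ and nondecreasing for $r>r^*$. Since $f'$ first decreases and then increases, $d_{r^*}\le d_{r^*-1}\vee d_{r^*+1}$ when both neighbors exist. We may therefore take $z_{r^*}$ as the inflection point if $r^*<K$ and $d_{r^*}>d_{r^*+1}$, and $z_{r^*-1}$ otherwise.

The index $r^*$ is nondecreasing in $y$. Each difference $d_{r+1}-d_r$ is nonincreasing in $y$, because $\chi$ is convex. Hence the chosen point is nondecreasing in $y$, and (2.1) holds for the $\tilde f_j$.

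The same description applies to block averages. The index $r^*$ is found by bisection on the sign of $N(\cdot,y)$ at the grid points. On the concave part a minimum is attained at an endpoint, and on the convex part it is found by bisection on the slopes. Evaluation and root-finding also take one bisection each. So every scalar operation costs $O(\log K)$, and Theorem 3 gives the stated complexity.

Between consecutive nodes, $\chi^2/2-x_j^\#\chi$ varies by at most $\delta=(x_1^\#)^2/K$, while $\lambda_ju$ is interpolated exactly. The interpolated problem therefore has minimum at most $\mathrm{OPT}+p\delta$. Round its solution down to the nodes. This preserves the order and does not increase $\lambda_ju_j$, so the true cost of the rounded chain is at most

$$
\mathrm{OPT}+2p\delta\le\mathrm{OPT}+\epsilon\|x\|_\infty^2.
$$

The corresponding values of $b$ are the grid points $rx_1^\#/K$. $\square$

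**Proof of Corollary 3.** The reduction in Proposition 1 gives (2.2) with $\bar u=x_1^\#$ and $f_j(b)=b^2/2-x_j^\#b+\rho(b;\lambda_j)$. Condition (2.1) holds with $m_j=\bar u\wedge(\lambda_j/\kappa)$.

Each $F_{k,h}$ is continuously differentiable and piecewise quadratic, with knots $\lambda_j/\kappa$. Its second derivative is

$$
h-k-\kappa\,\#\{j:\ k<j\le h,\ \lambda_j>\kappa b\},
$$

which is nondecreasing in $b$. Its coefficients between two given consecutive knots are obtained in constant time from the prefix sums of $x_j^\#$, $\lambda_j$ and $\lambda_j^2$. Every scalar operation therefore reduces to a bounded number of binary searches over the knots and one equation of degree at most two. The conclusion follows from Theorem 3. $\square$
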